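# Neyman-Pearson Detection of Gaussian Signals in Noise: A Uniform Formula for the Miss Probability and the Optimal Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The miss probability of the Neyman-Pearson detector for a zero-mean Gaussian signal in white Gaussian noise is determined up to a factor $\exp(O(1/(1+N)))$, where $N$ is an explicit effective number of degrees of freedom. The implied constant is absolute: one bound holds for every sample size, signal covariance and false-alarm level. The order $1/N$ is sharp. For state-space signals the formula is evaluated in closed form, which refines the error exponent of Sung, Tong and Poor to an asymptotic equality for the probability itself. The best signal of given power is also characterized exactly. At every sample size and level, the nonzero eigenvalues of an optimal covariance are equal. For large samples the i.i.d. signal is optimal if the signal-to-noise ratio (SNR) exceeds $2.162\ldots$, and is not optimal below this value.

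## I. Introduction

We study the hypotheses
$$H_0:\ y_i=w_i,\qquad H_1:\ y_i=s_i+w_i,\qquad i=1,\dots,n, \tag{1}$$
where the $w_i$ are i.i.d. $\mathcal N(0,\sigma^2)$ and $\{s_i\}$ is an independent zero-mean Gaussian signal. Let $P_M$ be the smallest miss probability among detectors with false-alarm probability at most $\alpha$.

For a stationary Gauss-Markov signal and fixed $\alpha$, Sung, Tong and Poor [1] proved that $\log P_M=-nK+o(n)$ and expressed $K$ through the steady-state Kalman filter. They also showed that correlation can increase $K$ in the first-order model exactly when the SNR is below one.

The exponent leaves a subexponential factor undetermined. It does not depend on $\alpha$, and it degenerates as the correlation tends to one. It also cannot identify the best signal at a given $n$. This paper addresses these points by working with $P_M$ directly.

### A. Summary of Results

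Theorem 1 gives a formula for $P_M$ with a uniform relative error bound. It requires no stationarity, Markov property or eigenvalue bound, and $\alpha$ may depend on $n$ arbitrarily. The fixed-level, moderate-deviation and exponential-level regimes are thus covered by one statement. Theorems 2 and 4 evaluate the formula for the scalar and vector models of [1], and give $P_M$ up to a factor $1+O(n^{-1/2})$ at a fixed level.

Theorem 3 minimizes the exact miss probability over all covariances of given trace. It reduces this nonconvex problem to a comparison of $n$ chi-square probabilities.

### B. Related Works

The exponent in [1] rests on Schweppe's innovations form of the likelihood [2]. Abou Faycal, Fahs and Issa [3] give a recent treatment of the exponent for stationary Gaussian pairs with summable covariances. Burnashev [4] gives non-asymptotic bounds for general measures, which do not determine $P_M$ within a bounded factor.

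For i.i.d. observations, the classical refinements of Stein's and Hoeffding's exponents are surveyed by Lungu and Kontoyiannis [5], and saddlepoint approximations appear in [6]. Watanabe and Hayashi [7] treat Markov chains. For stationary Gaussian processes, the closest result is the sharp large deviation principle of Bercu, Gamboa and Lavielle [8]. It concerns a fixed normalized threshold and a fixed spectrum satisfying regularity conditions.

Our formula comes from solving the Lugannani-Rice approximation [9] for the threshold. It is related to Barndorff-Nielsen's adjusted likelihood root [10], and its proof uses Bleistein's change of variable [11]. A finite-sample Lugannani-Rice bound for a single tail probability is given in [12]. What is new here, to our knowledge, is an error bound for $P_M$ at a prescribed level that is uniform in all parameters. This needs more than an accurate tail estimate, because a relative error in $\alpha$ can be amplified by a factor of order $\sqrt N$ in $\log P_M$.

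Equal allocation of signal power is known to optimize surrogates such as Chernoff bounds and mutual information; see [13], [14]. Székely and Bakirov [15] proved that equal weights maximize the tail of a Gaussian quadratic form with given mean. Abbe, Huang and Telatar [16] proved the complex analogue, which is Telatar's outage conjecture for one receive antenna. We borrow their strategy of combining first- and second-order conditions with unimodality. Their theorems do not apply to (1), where the statistic and its threshold both change with the covariance.

### C. Notation and Organization

$Q$ is the standard normal tail function, $z=Q^{-1}(\alpha)$, and $\varphi_0=(2\pi)^{-1/2}$. The $Z_k$ are independent standard normal variables. In Theorem 1 and its proof, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ are absolute.

Section II describes the model and Section III gives the formula for $P_M$. Sections IV and V treat optimal correlation and the vector model. Section VI contains an example and Section VII concludes. Proofs are in the Appendix.

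## II. Data Model

Let $\sigma^2\mathbf\Sigma\ne\mathbf 0$ be the covariance of $(s_1,\dots,s_n)$, and let $\lambda_k\ge0$ be the eigenvalues of $\mathbf\Sigma$. The SNR is $\Gamma=\operatorname{tr}(\mathbf\Sigma)/n$. Nonsingular colored noise reduces to this case by whitening. The scalar Gauss-Markov model of [1] has $\mathbf\Sigma(i,j)=\Gamma a^{|i-j|}$ with $0\le a\le1$.

Let $L=\log(p_1/p_0)$ be the log-likelihood ratio and put $\Lambda(t)=\log\det(\mathbf I+t\mathbf\Sigma)$. For $s\le1$,
$$\psi(s):=\log\mathbb E_0e^{sL}=\tfrac12\left[(1-s)\Lambda(1)-\Lambda(1-s)\right], \tag{2}$$
$$\psi^{(j)}(s)=\frac{(j-1)!}{2}\sum_k\left(\frac{\lambda_k}{1+(1-s)\lambda_k}\right)^j,\qquad j\ge2. \tag{3}$$
The tilted density is $p_s=e^{sL-\psi(s)}p_0$.

## III. Miss Probability for Gaussian Signal in Noise

Put $\alpha_0=Q(\sqrt{2\psi'(1)})$. For $\alpha>\alpha_0$, (3) shows that there is a unique $s<1$ with the sign of $z$ such that
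$$s\psi'(s)-\psi(s)=\int_0^su\,\psi''(u)\,du=\frac{z^2}{2}. \tag{4}$$
Define
$$t=1-s,\qquad v=\psi''(s),\qquad N=t^2v,\qquad \rho=\frac{z}{s\sqrt v},\qquad J=\frac{z^2}2-\psi'(s),$$
so that $J=D(p_s\|p_1)$, and let
$$\hat P_M=\frac{\rho^{\,t/s}\,e^{-J}}{\sqrt{1+2\pi N}}. \tag{5}$$
At $s=0$, the factor $\rho^{t/s}$ is read as its limit $\exp(-\psi'''(0)/(6\psi''(0)))$. For $\alpha\le\alpha_0$, set $N=0$ and $\hat P_M=1$.

**Theorem 1 (Miss probability).** *There is an absolute constant $C$ such that, for every $n$, every $\mathbf\Sigma\neq\mathbf 0$ and every $\alpha\in(0,1)$,*
$$\left|\log\frac{P_M}{\hat P_M}\right|\le\frac{C}{1+N}. \tag{6}$$

*Proof:* See the Appendix.

Thus (5) is always correct within an absolute factor, and it is asymptotically exact whenever $N\to\infty$. The quantity $2N=\sum_k(t\lambda_k/(1+t\lambda_k))^2$ is a smoothed count of the eigenvalues above $1/t$.

The order in (6) cannot be improved. Take $\alpha=1/2$ and $\mathbf\Sigma=\Gamma\mathbf I$, and let $n\to\infty$ with $n\Gamma^2/2\to V$. Then $N\to V$, $P_M\to Q(\sqrt V)$ and $\hat P_M\to e^{-V/2}/\sqrt{1+2\pi V}$. The logarithm of the ratio of these limits is $-(1-\frac1{4\pi})/V+O(V^{-2})$.

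At a fixed level, equation (4) can be eliminated. Put
$$D=\tfrac12[\Lambda(1)-\Lambda'(1)]=D(p_0\|p_1),\qquad V=-\tfrac12\Lambda''(1),\qquad W=\tfrac12\Lambda'''(1).$$

**Corollary 1 (Fixed level).** *With an implied constant depending only on $\alpha$,*
$$\log P_M=-D+z\sqrt V-\frac12\log(1+2\pi V)-\frac{z^2}2+\frac{W}{6V}(z^2-1)+O\!\left(\frac1{\sqrt{1+V}}\right). \tag{7}$$

*Proof:* See the Appendix.

For any stationary signal, Szegő's theorem [17] gives $\Lambda(t)/n\to\frac1{2\pi}\int\log(1+tS/\sigma^2)\,d\omega$, where $S$ is the density of the absolutely continuous part of the spectral measure. By concavity the first derivatives also converge, and $V\le n/2$. Hence (7) yields the spectral form of the exponent in [1] with no condition on the spectrum:
$$K=\frac1{2\pi}\int_{-\pi}^{\pi}\phi\!\left(\frac{S(\omega)}{\sigma^2}\right)d\omega,\qquad \phi(x)=\frac12\left[\log(1+x)-\frac x{1+x}\right].$$

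### A. Closed Form via Innovations

In the scalar model with $a<1$, write $d=(1+a^2)/(1-a^2)$, $\gamma=t\Gamma$, and
$$R=\sqrt{1+2d\gamma+\gamma^2},\qquad r=\frac{R+1+\gamma}{R+1-\gamma},\qquad A=\frac12+\frac{1+d\gamma}{2R}.$$

**Theorem 2 (Gauss-Markov signal).** *For all $n\geq1$ and $t>0$,*
$$e^{\Lambda(t)}=Ar^n+(1-A)(a^2/r)^n\quad(a<1),\qquad e^{\Lambda(t)}=1+n\gamma\quad(a=1). \tag{8}$$
*For fixed $a<1$, $\Gamma>0$ and $\alpha$,*
$$P_M=\frac{1+O(n^{-1/2})}{\sqrt{2\pi nV_1}}\exp\left\{-nK+z\sqrt{nV_1}-\frac{z^2}2+\frac{W_1}{6V_1}(z^2-1)-D_0\right\}, \tag{9}$$
*where, with $R,r,A$ evaluated at $t=1$,*
$$K=\frac12\log r-\frac\Gamma{2R},\qquad V_1=\frac{\Gamma^2(d+\Gamma)}{2R^3},$$
$$W_1=\frac{\Gamma^3[3(d+\Gamma)^2-R^2]}{2R^5},\qquad D_0=\frac12\log A-\frac{(d^2-1)\Gamma^2}{4AR^3}.$$

*Proof:* See the Appendix.

Here $\sigma^2r$ is the steady-state innovations variance, and the term $-nK$ is the result of [1]. The constant $D_0$ accounts for the transient of the Kalman filter. If $a$, $\Gamma$ or $\alpha$ varies with $n$, substituting (8) into (5) gives a formula that remains valid up to and including $a=1$.

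## IV. Properties of Miss Probability

The form of $K$ above makes the best Markov correlation explicit. The quantity $R$ increases from $1+\Gamma$ to infinity with $a$, and $\partial K/\partial R$ has the sign of $2-\Gamma^2-(R-1)^2$. For $\Gamma<1$, the maximizer described implicitly in [1] is therefore unique, and
$$(a^*)^2=\frac{R_*^2-(1+\Gamma)^2}{R_*^2-(1-\Gamma)^2},\qquad R_*=1+\sqrt{2-\Gamma^2}.$$

We now allow every covariance and minimize $P_M$ itself. Let $F_k$ be the $\chi^2_k$ distribution function. Let $\Gamma^*=2.162\ldots$ (3.35 dB) be the positive root of $\phi(x)=x\phi'(x)$.

**Theorem 3 (Optimal correlation).** *Let $n\ge1$, $\alpha\in(0,1)$ and $\Gamma>0$.*

*(i) Every minimizer of $P_M$ over $\{\mathbf\Sigma\succeq0:\operatorname{tr}\mathbf\Sigma=n\Gamma\}$ is a multiple of an orthogonal projection. Consequently*
$$\min_{\mathbf\Sigma}P_M=\min_{1\le k\le n}F_k\!\left(\frac{F_k^{-1}(1-\alpha)}{1+n\Gamma/k}\right). \tag{10}$$
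*The minimum is attained by a stationary signal.*

*(ii) For fixed $\alpha$ and $\Gamma$, every optimal rank satisfies $k/n\to\min(1,\Gamma/\Gamma^*)$. If $\Gamma>\Gamma^*$, the i.i.d. signal is the unique minimizer for all large $n$.*

*Proof:* See the Appendix.

The transition at unit SNR in [1] is thus a feature of the first-order model. Among all Gaussian signals, correlation helps up to SNR $\Gamma^*$. As $\Gamma\to0$, the best exponent is about $0.108\,\Gamma$, compared with about $0.086\,\Gamma$ for the best first-order model.

## V. Extension to the Vector Case

Let $s_i=\mathbf h^T\mathbf x_i$ and $\mathbf x_{i+1}=\mathbf A\mathbf x_i+\mathbf B\mathbf u_i$, where the $\mathbf u_i$ are i.i.d. $\mathcal N(\mathbf 0,\mathbf Q)$. Assume that $\mathbf A$ is stable and that the state is stationary with covariance $\mathbf\Pi_0$, where $\mathbf h^T\mathbf\Pi_0\mathbf h>0$. For $t>0$, let $\mathbf P$ be the stabilizing solution [18] of
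$$\mathbf P=\mathbf{APA}^T+t\,\mathbf{BQB}^T-R_e\mathbf K_p\mathbf K_p^T,\qquad R_e=\sigma^2+\mathbf h^T\mathbf{Ph},\qquad \mathbf K_p=\mathbf{APh}/R_e.$$
Put $\mathbf F=\mathbf A-\mathbf K_p\mathbf h^T$ and $\mathbf O_n=R_e^{-1}\sum_{i=0}^{n-1}(\mathbf F^T)^i\mathbf{hh}^T\mathbf F^i$. Define
$$\ell(t)=\log(R_e/\sigma^2),\qquad E_n(t)=\log\det\left(\mathbf I+(t\mathbf\Pi_0-\mathbf P)\mathbf O_n\right).$$

**Theorem 4 (Vector model).** *We have $\Lambda=n\ell+E_n$. Formula (9) holds with*
$$K=\tfrac12(\ell-\ell'),\qquad V_1=-\tfrac12\ell'',\qquad W_1=\tfrac12\ell''',\qquad D_0=\tfrac12(E_\infty-E_\infty'),$$
*all evaluated at $t=1$.*

*Proof:* See the Appendix.

## VI. Numerical Example

Take $a=0$, SNR 10 dB, $n=20$ and $\alpha=10^{-3}$. The exact miss probability is $F_{20}(F_{20}^{-1}(0.999)/11)\approx5.9\times10^{-5}$. Equation (4) gives $s\approx0.626$ and $N\approx6.2$, and (5) gives $6.1\times10^{-5}$. The exponent alone gives $e^{-nK}\approx3.4\times10^{-7}$.

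## VII. Conclusion

One formula determines the miss probability for all zero-mean Gaussian signals and all levels, with a relative error of sharp order. For state-space signals it is computed from the Kalman filter. The optimal signal of given power spreads that power equally over a subspace. We have not computed a numerical value for the constant in (6).

## Appendix

### Proof of Theorem 1

By continuity we may assume $s\ne0$. We may also assume $\alpha>\alpha_0$, since $P_M$ is nonincreasing in $\alpha$ and $\hat P_M\to1$ as $\alpha\downarrow\alpha_0$.

**Step 0: Change of measure.** All expectations are under $p_s$. The variable $X=(L-\psi'(s))/\sqrt v$ has the law of $\frac12\sum b_k(Z_k^2-1)$, where
$$b_k=\frac{\lambda_k}{(1+t\lambda_k)\sqrt v},\qquad \sum b_k^2=2,\qquad 0\le b_k\le N^{-1/2}.$$
Let $g$ be its density and $\kappa(p)=\log\mathbb Ee^{pX}$. Put $\theta=s\sqrt v$, so that $z=\rho\theta$. We have $p_0/p_s=e^{-z^2/2-\theta X}$ and $p_1/p_s=e^{-J+\sqrt NX}$. In particular, $\kappa(-\theta)=z^2/2$.

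The optimal detector decides $H_1$ when $X>x$, for some $x$. With $M=e^{z^2/2}Q(|z|)$, the level constraint reads
$$\mathbb E[e^{-\theta X};X>x]=M\quad(s>0),\qquad \mathbb E[e^{|\theta|X};X\le x]=M\quad(s<0). \tag{11}$$
Note that $M\le\frac12$ and $M\asymp1/(1+|z|)$. We must estimate
$$Y:=e^JP_M=\mathbb E[e^{\sqrt NX};X\le x].$$

For $u$ between $0$ and $s$, (3) shows that $\psi''(u)/v$ lies between $1$ and $t^2$. By (4), $\rho$ lies between $1$ and $t$. Setting $x_0=\theta^{-1}\log\rho$, we obtain
$$e^{\sqrt Nx_0}=\rho^{t/s},\qquad 0\le-\sqrt Nx_0\le\frac{t\log t}{t-1}\le\mathcal L:=1+\max(0,\log t). \tag{12}$$
If $s<0$, then $\sqrt N=|\theta|+\sqrt v$. Jensen's inequality gives $M\le Y^{|s|/t}$, and so
$$M^{1/|s|}\le Y/M\le e^{\sqrt v\,x}. \tag{13}$$

In Steps 1–3 we assume $N\ge N_0$, a large absolute constant, and prove
$$Y=\varphi_0N^{-1/2}\rho^{t/s}\,(1+O(1/N)). \tag{14}$$
Step 4 proves $Y\asymp\rho^{t/s}$ for $N\le N_0$. Together these give (6).

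**Step 1: The density.** Since $Nb_k^2\le1$, concavity of the logarithm gives, for real $\eta$ and $N\ge20$,
$$|e^{\kappa(i\eta)}|=\prod_k(1+b_k^2\eta^2)^{-1/4}\le(1+\eta^2/N)^{-N/2}\le(1+\eta^2/20)^{-10}. \tag{15}$$
The same bound holds for $e^{-\eta^2/2}$. On the imaginary axis, $|\kappa'''|\le2N^{-1/2}$ and $|\kappa''''|\le6/N$. Taylor's formula therefore gives
$$e^{\kappa(i\eta)}=e^{-\eta^2/2}\left(1-\tfrac i6\kappa'''(0)\eta^3\right)+O\!\left(\frac{\eta^4+\eta^6}{N(1+\eta^2/20)^{10}}\right).$$
By Fourier inversion, $g(0)=\varphi_0+O(1/N)$, $g'(0)=O(N^{-1/2})$ and $\sup|g''|\le C$. Hence, for all real $y$,
$$g(y)=\varphi_0+O(N^{-1}+y^2),\qquad g'(y)=O(N^{-1/2}+|y|). \tag{16}$$

Let $U$ be a unit exponential variable and let $\vartheta\ge c\sqrt N$. Then
$$\mathbb E[e^{-\vartheta X};X>y]=\frac{e^{-\vartheta y}}\vartheta\,\mathbb Eg(y+U/\vartheta),\qquad \mathbb E[e^{\vartheta X};X\le y]=\frac{e^{\vartheta y}}\vartheta\,\mathbb Eg(y-U/\vartheta). \tag{17}$$
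By (16), both expectations on the right equal $\varphi_0+O(N^{-1}+y^2)$.

**Step 2: The threshold for small $|s|$.** We have $2\kappa(p)/p^2=1+\sum_{j\ge1}a_j(p/\sqrt N)^j$ with $0\le a_j\le1$. So there is an absolute $\delta>0$ such that $\omega(p)=p\sqrt{2\kappa(p)/p^2}$ is analytic and satisfies $|\omega'-1|\le\frac14$ on $|p|\le2\delta\sqrt N$. Choose an absolute $\epsilon\in(0,\frac12)$ such that $|s|\le\epsilon$ implies $|\theta|\le\delta\sqrt N$. Assume $|s|\le\epsilon$ in this step.

Since $\omega(-\theta)=-z$, the quotient $(\omega(p)+z)/(p+\theta)$ is analytic and within $\frac14$ of $1$ on this disc. Apply Cauchy's estimates to its logarithm. They show that
$$u(p)=\frac1{p+\theta}-\frac{\omega'(p)}{\omega(p)+z}$$
satisfies $u^{(j)}=O(N^{-(j+1)/2})$ for $j\le2$ and $|p|\le\delta\sqrt N$. Also $u(0)=1/\theta-1/z$.

Define $I(y)=\int_y^\infty e^{-\theta\zeta}g(\zeta)\,d\zeta$ if $s>0$, and $I(y)=-\int_{-\infty}^ye^{-\theta\zeta}g(\zeta)\,d\zeta$ if $s<0$. Then (11) says $I(x)=I^*:=\operatorname{sgn}(z)M$. Fourier inversion gives
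$$I(0)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{\kappa(p)}}{p+\theta}\,dp,\qquad I^*=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{\omega^2/2}}{\omega+z}\,d\omega.$$

Let $\mathcal S$ be the segment from $-i\delta\sqrt N$ to $i\delta\sqrt N$. By (15), restricting the first integral to $\mathcal S$ costs $O(N^{-3/2})$. Deform the second contour to $\omega(\mathcal S)$ followed by vertical half-lines. The new contour lies in the region $|\operatorname{Re}\omega|\le|\operatorname{Im}\omega|/3$, which excludes the pole. The half-lines contribute $O(e^{-cN})$.

Subtracting, expanding $u$ to first order and using (15) and (16), we obtain
$$\begin{aligned}I(0)-I^*&=\frac1{2\pi i}\int_{\mathcal S}e^{\kappa(p)}u(p)\,dp+O(N^{-3/2})\\&=u(0)g(0)-u'(0)g'(0)+O(N^{-3/2})\\&=\varphi_0\left(\frac1\theta-\frac1z\right)+O(N^{-3/2}).\end{aligned}$$
Now $1/z=e^{-\theta x_0}/\theta$ and $I'(y)=-e^{-\theta y}g(y)$. For $|y|\le3N^{-1/2}$, (16) therefore gives
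$$I(y)-I^*=\varphi_0\,\frac{e^{-\theta y}-e^{-\theta x_0}}\theta+O(N^{-3/2}).$$
Since $I$ is monotone and $|x_0|\le2N^{-1/2}$, it follows that $x=x_0+O(N^{-3/2})$. Then (17) with $\vartheta=\sqrt N$ gives (14).

**Step 3: The case $|s|>\epsilon$.** Here $|\theta|\ge c\sqrt N$. Since $\rho\ge\min(1,t)$, also $|z|\ge c\sqrt N$. Hence
$$M=\frac{\varphi_0}{\rho|\theta|}(1+O(1/N)). \tag{18}$$
Suppose $t\le N^2$, so that $\mathcal L^2/N$ is small. Evaluate (17), with $\vartheta=|\theta|$, at $y=x_0\pm C\mathcal L^2/(N|\theta|)$. For large $C$ the two values bracket (18), and so
$$x=x_0+O(\mathcal L^2N^{-3/2}).$$
If $s>\epsilon$, then $\mathcal L=1$, and (14) follows from (17) as before.

If $s<-\epsilon$, then by (18) it suffices to prove
$$Y/M=\frac{|s|}t\,\rho^{1/s}(1+O(1/N)). \tag{19}$$
For $t\le N^2$, (17) gives
$$\frac YM=\frac{|s|}t\,e^{\sqrt v\,x}\,\frac{\mathbb Eg(x-U/\sqrt N)}{\mathbb Eg(x-U/|\theta|)}.$$
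Here $\sqrt v\,x=s^{-1}\log\rho+O(\mathcal L^2/(tN))$. The two expectations exceed $\varphi_0/2$. They differ by $O(\mathcal L/(tN))$, by (16) and the identity $1/|\theta|-1/\sqrt N=1/(|s|\sqrt N)$. Since $\mathcal L^2/t$ is bounded, (19) follows.

For $t>N^2$, we have $\frac{|s|}t\rho^{1/s}=1+O(t^{-1}\log t)$. Comparing (17) at $y=N^{-1/2}$ with (18) shows that $x\le N^{-1/2}$. Also $M\ge c/(t\sqrt N)$. Thus (13) gives $Y/M=1+O(t^{-1}\log t)$, and (19) follows again.

**Step 4: Bounded $N$.** We use $\mathbb EX=0$, $\mathbb EX^2=1$ and $\mathbb EX^4\le15$. These imply $\mathbb E|X|\ge15^{-1/2}$, and hence $\Pr(X\le-c_1)\ge c_1$ for an absolute $c_1>0$, by the Paley-Zygmund inequality. For an event $\mathcal A$ of probability $q>0$, Jensen's inequality and Cauchy-Schwarz give
$$\mathbb E[e^{\vartheta X};\mathcal A]\ge q\exp\left(-|\vartheta|\sqrt{(1-q)/q}\right). \tag{20}$$
Put $\beta=\Pr(X\le x)$. If $s\ge-\frac12$, then $\rho^{t/s}\asymp1$ by (12). In that range it suffices, by (20), to show $x\le C$ and $\beta\ge c$.

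*Case $s>0$.* If $x\ge1$, Chebyshev's inequality and $z\le\theta$ give $c/(1+\theta)\le M\le e^{-\theta}x^{-2}$. So $x\le C$.

If $x\ge-c_1$, then $\beta\ge c_1$. Otherwise (11) gives $\Pr(x<X\le-c_1)\le e^{-c_1\theta}/2$, so $\beta\ge c_1/2$ once $\theta$ exceeds an absolute constant. For smaller $\theta$, apply (20) to $\{X>x\}$. Since $M\le\frac12$, this gives $\beta\ge c$.

*Case $s<0$.* Now $|\theta|\le\sqrt{N_0}$. Applying (20) to $\{X\le x\}$ gives $1-\beta\ge c$, and therefore $x\le C$. If $s\ge-\frac12$, then $|z|\le t|\theta|$ is bounded, and (11) gives $\beta\ge e^{-C|\theta|}M\ge c$.

If $s<-\frac12$, then $M\ge c/t$, and (13) gives $Y\asymp M\asymp1/(1+|z|)$. Since $1\le\rho\le t$, we also have $\rho^{t/s}\asymp1/\rho$. It remains to check that $\rho\asymp1+|z|$. Clearly $1+|z|=1+\rho|\theta|\le C\rho$. If $|\theta|\ge\frac12$, then $\rho\le2|z|$. If $|\theta|<\frac12$, then $z^2=2\kappa(-\theta)\le\theta^2/(1-\sqrt2|\theta|)$, so $\rho\le2$. ∎

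### Proof of Corollary 1

We have $\psi'(0)=-D$, $\psi''(0)=V$ and $\psi'''(0)=W\le2V$. By (3), on $|u|\le\frac12$ we have $\psi''\asymp V$ and $\psi''',\psi''''=O(V)$. For $V$ large in terms of $\alpha$, equation (4) therefore has a solution $s=O(V^{-1/2})$, and Taylor expansion gives
$$sV=z\sqrt V-\frac{z^2W}{3V}+O(V^{-1/2}),\qquad \rho=1-\frac{sW}{6V}+O(s^2),\qquad N=V(1+O(s)).$$
Also $J=z^2/2+D-sV-s^2W/2+O(V^{-1/2})$. Substituting in (5) proves (7).

For bounded $V$, let $X=(L+D)/\sqrt V$. Then $P_M=e^{-D}\mathbb E_0[e^{\sqrt VX};X\le x]$, where $\Pr_0(X>x)=\alpha$. Chebyshev's inequality gives $x\le\alpha^{-1/2}$. Together with (20), this shows that $\log P_M+D$ is bounded in terms of $\alpha$. ∎

### Proof of Theorem 2

Scale the signal by $\sqrt t$, and let $\sigma^2r_i$ be the $i$th innovations variance. The Kalman recursion is
$$r_1=1+\gamma,\qquad r_{i+1}=1+a^2+\gamma(1-a^2)-a^2/r_i.$$
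Hence $\Delta_n=e^{\Lambda(t)}=r_1\cdots r_n$ satisfies
$$\Delta_{n+1}=[1+a^2+\gamma(1-a^2)]\Delta_n-a^2\Delta_{n-1},\qquad \Delta_0=1,\quad\Delta_1=1+\gamma.$$
For $a<1$, the characteristic roots $\frac12(1-a^2)(d+\gamma\pm R)$ equal $r$ and $a^2/r$. The initial values give (8). The case $a=1$ has rank one and is immediate.

For $a<1$, it follows that $\Lambda-n\log r-\log A$ and its derivatives are exponentially small at $t=1$. Moreover,
$$\partial_\gamma\log r=1/R,\qquad \partial_\gamma R=(d+\gamma)/R,\qquad \partial_\gamma A=(d^2-1)\gamma/(2R^3).$$
So $D=nK+D_0$ up to an exponentially small term, while $V=nV_1+O(1)$ and $W=nW_1+O(1)$. Now apply (7). ∎

### A Lemma on Gamma Sums

Symbols introduced in this lemma and in the proof of Theorem 3 are local to them. Let $\gamma_a$ denote a unit-scale gamma variable of shape $a$. Let $\mathcal E_x$ denote convolution with the exponential density of mean $x$. If $f$ is the density of an independent sum $\sum\lambda_k\gamma_{a_k}$, Laplace transforms give
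$$x(\mathcal E_xf)'=f-\mathcal E_xf,\qquad x\mathcal E_x-y\mathcal E_y=(x-y)\mathcal E_x\mathcal E_y, \tag{21}$$
$$\partial f/\partial\lambda_k=-a_k(\mathcal E_{\lambda_k}f)',\qquad uf(u)=\sum_ka_k\lambda_k\,\mathcal E_{\lambda_k}f(u). \tag{22}$$
These densities are analytic in $u>0$ and in the positive scales.

**Lemma 1.** *Let $q>1$ and $b\ge\frac32$. If $\xi>0$ is a critical point of the density $h$ of the independent sum $\gamma_{3/2}+q\gamma_b$, then*
$$\xi\ge(b-1)q+\frac32+\frac{3(q-1)}{2bq^2+3}.$$

*Proof.* The density is log-concave and analytic, so $\xi$ is its unique mode. By (22), $uh=\frac32\mathcal E_1h+bq\,\mathcal E_qh$. Differentiating with (21) gives
$$h+uh'=\tfrac32(h-\mathcal E_1h)+b(h-\mathcal E_qh).$$
At $\xi$, put $\beta=\frac32(1-\mathcal E_1h/h)$. Then $1-\beta=b(1-\mathcal E_qh/h)$. Both expressions are positive because $\xi$ is the mode, so $0<\beta<1$. The undifferentiated identity, and one further differentiation, give
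$$\xi=(b-1)q+\tfrac32+(q-1)\beta,\qquad \frac{\xi h''}{h}=-\frac{1+(q-1)\beta}q<0.$$

Thus $\xi$ is smooth in $q$. At $\xi$ we have $\partial_qh'=-b(\mathcal E_qh)''=(1-\beta)h/q^2$, and therefore
$$\frac{d\xi}{dq}=\frac{(1-\beta)\xi}{q[1+(q-1)\beta]}.$$
Substituting the expression for $\xi$ gives
$$q(q-1)[1+(q-1)\beta]\frac{d\beta}{dq}=\tfrac32-\left(\tfrac32+bq^2\right)\beta+(q^2-1)\beta(1-\beta). \tag{23}$$

The lemma asserts that $\beta\ge3/(2bq^2+3)$. Suppose this fails at $q_0$, so that $\delta=\frac32-(\frac32+bq_0^2)\beta(q_0)>0$. The right side of (23) is at least $\delta$ whenever $q\le q_0$ and $\beta(q)\le\beta(q_0)$. Hence $\beta$ keeps decreasing as $q$ decreases, and $d\beta/dq\ge\delta/(q_0^2(q-1))$ on $(1,q_0]$. Integration gives $\beta\to-\infty$ as $q\downarrow1$, a contradiction. ∎

### Proof of Theorem 3

*(i)* The miss probability is a continuous function of the eigenvalues on the simplex $\sum\lambda_k=n\Gamma$. Take a minimizer, discard its zero eigenvalues, and suppose that the others are not all equal.

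**Step 1: Derivatives.** Let $T=L+\Lambda(1)/2$. Under $H_1$, $T$ is a gamma sum with shapes $\frac12$ and scales $\lambda_k$; call its density $f$. Under $H_0$, the scales are $\lambda_k/(1+\lambda_k)$ and the density is proportional to $e^{-u}f(u)$. Let $\tau>0$ be the level-$\alpha$ threshold for $T$. Below, $f$ and its convolutions are evaluated at $\tau$ unless stated otherwise. Put
$$G(x)=\frac x{1+x}\,\mathcal E_xf.$$
Differentiating the level constraint and $P_M=\int_0^\tau f$ by means of (22) gives
$$\frac{\partial\tau}{\partial\lambda_k}=\frac{G(\lambda_k)}{2\lambda_kf},\qquad -2\frac{\partial P_M}{\partial\lambda_k}=G(\lambda_k). \tag{24}$$

Write $G[x,y]$ for the divided difference, with $G[x,x]=G'(x)$. From (21),
$$G[x,y]=\frac{\mathcal E_x\mathcal E_yf-G(y)}{1+x}. \tag{25}$$
For $x=\lambda_i$ and $y=\lambda_j$, the chain rule gives
$$\frac{\partial}{\partial\lambda_j}G(\lambda_i)=\delta_{ij}G'(x)+\frac{1}{1+x}\left[(f-\mathcal E_xf)\frac{\partial\tau}{\partial\lambda_j}-\frac12(\mathcal E_yf-\mathcal E_x\mathcal E_yf)\right].$$
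By (24) and (25), this is
$$-2\frac{\partial^2P_M}{\partial\lambda_i\partial\lambda_j}=\delta_{ij}G'(\lambda_i)+\frac12G[\lambda_i,\lambda_j]-\frac{G(\lambda_i)G(\lambda_j)}{2\lambda_i\lambda_jf}. \tag{26}$$
At the minimizer, all $G(\lambda_k)$ have a common value $\eta>0$. The matrix (26) is nonpositive on vectors whose entries sum to zero.

**Step 2: Reduction to two values.** With $p=1/x$,
$$(1+x)(G(x)-\eta)=\Phi(p):=\int_0^\infty e^{-pu}[f(\tau-u)-\eta]\,du-\eta.$$
Gamma sums are self-decomposable, and self-decomposable laws are unimodal [19]. So there are $0\le u_1\le u_2\le\tau$ such that the bracket is nonnegative on $(u_1,u_2)$ and nonpositive outside $[u_1,u_2]$. Consequently
$$(\partial_p+u_1)(\partial_p+u_2)\Phi=\int_0^\infty e^{-pu}(u-u_1)(u-u_2)[f(\tau-u)-\eta]\,du-\eta u_1u_2<0.$$
By Rolle's theorem, $G-\eta$ has at most two zeros counted with multiplicity.

The eigenvalues therefore take exactly two values $x<y$. Since $G(0+)=0$, we have $G'(x)>0$. If $x$ occurred twice, the form (26) would equal $2G'(x)>0$ in the corresponding direction $(1,-1)$. So $x$ occurs once. Let $2\nu\ge1$ be the multiplicity of $y$, and put $b=\nu+1$.

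**Step 3: A descent direction.** Transferring power between $x$ and one copy of $y$ in (26) gives the necessary condition
$$\mathcal D:=3\,[G'(x)+G'(y)]-\frac{\eta^2}f\left(\frac1x-\frac1y\right)^2\le0. \tag{27}$$
We show that it fails. Let $h=\mathcal E_x\mathcal E_yf$. By (25), $h=\eta$ at $\tau$. Applying the second identity in (22) to $f$, $\mathcal E_xf$ and $\mathcal E_yf$ gives
$$f=\frac{\eta\,[1+x+2\nu(1+y)]}{2\tau},$$
$$\mathcal E_x^2f=\frac{2\eta}{3x}\left[\frac{\tau(1+x)}x-\nu y\right],\qquad \mathcal E_y^2f=\frac\eta{by}\left[\frac{\tau(1+y)}y-\frac x2\right].$$
Also, by (25), $G'(x)=(\mathcal E_x^2f-\eta)/(1+x)$, and likewise for $y$. Put
$$r=\frac yx,\qquad q=\frac{1+y}{1+x},\qquad \xi=\frac{\tau(1+y)}{xy},\qquad m=\frac{2\xi}{1+2\nu q}.$$
Then $1<q<r$ and $1/(1+x)=(r-q)/(r-1)$. Substitution gives $r(1+y)\mathcal D/\eta=\Psi(r)$, where
$$\Psi(r)=2(\xi-\nu q)r^2-3(q+1)r+\frac{3(2\xi-1)}{2b}-m(r-1)(r-q).$$

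Since $\mathcal E_xf=h+yh'$ and $\mathcal E_yf=h+xh'$, the equality $G(x)=G(y)$ is equivalent to $h=xyh'$ at $\tau$. Thus $\tau$ is a critical point of $e^{-u/(xy)}h(u)$. After normalization, this function is the density of $\frac{xy}{1+y}(\gamma_{3/2}+q\gamma_b)$. Lemma 1 therefore gives
$$\varepsilon:=\xi-\nu q-\frac32\ge\frac{3(q-1)}{2bq^2+3}>0.$$
We also have $m=1+(2+2\varepsilon)/(1+2\nu q)\le2+\varepsilon$. Regard $\Psi$ as a quadratic in $r$ with $q$ and $\xi$ fixed. Its leading coefficient $3+2\varepsilon-m$ is positive, and
$$\Psi(q)=\frac{\varepsilon(2bq^2+3)-3(q-1)}b\ge0,\qquad \Psi'(q)=(3-m)(q-1)+4\varepsilon q>0.$$
Hence $\Psi(r)>0$, contradicting (27).

So the nonzero eigenvalues are equal. For rank $k$, the optimal detector is the energy detector on the range of $\mathbf\Sigma$, which gives (10). For a stationary realization, choose a set $\mathcal J=-\mathcal J\subset\mathbb Z/n\mathbb Z$ of size $k$ and take the autocovariance $\frac{\sigma^2\Gamma}k\sum_{j\in\mathcal J}\cos(2\pi jl/n)$ at lag $l$. The resulting $\mathbf\Sigma$ is circulant, with $k$ eigenvalues equal to $n\Gamma/k$ and the rest zero.

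*(ii)* For rank $k$, put $x=n\Gamma/k\ge\Gamma$. Corollary 1 gives, uniformly in $k$,
$$\log P_M=-n\Gamma\,\phi(x)/x+O(\sqrt n).$$
The function $x\phi'-\phi$ vanishes at $0$ and tends to $-\infty$. Its derivative $x\phi''$ has the sign of $1-x$. So $\phi(x)/x$ increases on $(0,\Gamma^*)$ and then decreases to zero. The optimal $x$ therefore tends to $\max(\Gamma,\Gamma^*)$.

Suppose $\Gamma>\Gamma^*$, so that $k/n\to1$. For $n/2\le k\le n$, the explicit terms of (7) have $k$-derivative $x\phi'(x)-\phi(x)+O(n^{-1/2})$, which is negative and bounded away from zero. The remainder in (7) is $O(n^{-1/2})$. Hence $k=n$ is strictly best for large $n$. ∎

### Proof of Theorem 4

Scale the signal by $\sqrt t$. The Riccati and Lyapunov equations give
$$t\mathbf\Pi_0-\mathbf P=\mathbf A(t\mathbf\Pi_0-\mathbf P)\mathbf A^T+R_e\mathbf K_p\mathbf K_p^T,$$
so $t\mathbf\Pi_0-\mathbf P\succeq0$. Split the initial state into independent parts $\mathbf x'$ and $\mathbf x''$ with covariances $\mathbf P$ and $t\mathbf\Pi_0-\mathbf P$.

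Run the steady-state Kalman predictor from zero. Its residuals are a unit triangular transformation of the observations, so the covariance determinant is unchanged. Without $\mathbf x''$, the residuals are white with variance $R_e$. The part $\mathbf x''$ adds $\mathbf h^T\mathbf F^{i-1}\mathbf x''$ to the $i$th residual. Sylvester's determinant identity now gives $\Lambda=n\ell+E_n$.

The linearization of the Riccati equation is $\mathbf X\mapsto\mathbf X-\mathbf{FXF}^T$, which is invertible because $\mathbf F$ is stable. Thus $\mathbf P$ is analytic in $t$, and $\mathbf F$ stays stable, on a complex disc about $t=1$. At $t=1$ the determinant defining $E_\infty$ is at least one. On a smaller disc, $E_n\to E_\infty$ uniformly and exponentially fast, and Cauchy's estimates give the same for the derivatives. Finally, $V_1>0$ because $\ell(t)=\frac1{2\pi}\int\log(1+tS/\sigma^2)\,d\omega$ with $S\not\equiv0$. Formula (9) follows from (7). ∎

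## References

[1] Y. Sung, L. Tong and H. V. Poor, "Neyman-Pearson detection of Gauss-Markov signals in noise: Closed-form error exponent and properties," *IEEE Trans. Inf. Theory*, vol. 52, 2006; arXiv:cs/0506028.

[2] F. C. Schweppe, "Evaluation of likelihood functions for Gaussian signals," *IEEE Trans. Inf. Theory*, vol. 11, 1965.

[3] I. Abou Faycal, J. Fahs and I. Issa, "The generalized Chernoff-Stein lemma, applications and examples," arXiv:2501.12066.

[4] M. V. Burnashev, "On Stein's lemma in hypotheses testing in general non-asymptotic case," arXiv:2302.12684.

[5] V. Lungu and I. Kontoyiannis, "Finite-sample expansions for the optimal error probability in asymmetric binary hypothesis testing," arXiv:2404.09605.

[6] G. Vazquez-Vilar, A. Guillén i Fàbregas, T. Koch and A. Lancho, "Saddlepoint approximation of the error probability of binary hypothesis testing," *Proc. IEEE ISIT*, 2018.

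[7] S. Watanabe and M. Hayashi, "Finite-length analysis on tail probability for Markov chain and application to simple hypothesis testing," arXiv:1401.3801.

[8] B. Bercu, F. Gamboa and M. Lavielle, "Sharp large deviations for Gaussian quadratic forms with applications," *ESAIM Probab. Stat.*, vol. 4, 2000.

[9] R. Lugannani and S. Rice, "Saddle point approximation for the distribution of the sum of independent random variables," *Adv. Appl. Probab.*, vol. 12, 1980.

[10] O. E. Barndorff-Nielsen, "Inference on full or partial parameters based on the standardized signed log likelihood ratio," *Biometrika*, vol. 73, 1986.

[11] N. Bleistein, "Uniform asymptotic expansions of integrals with stationary point near algebraic singularity," *Comm. Pure Appl. Math.*, vol. 19, 1966.

[12] Z. Niu, Z. Huang, J. Ray Choudhury and E. Katsevich, "Saddlepoint approximations for plug-in resampling," arXiv:2407.08911.

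[13] H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part III*. Wiley, 1971.

[14] A. De Maio, M. Lops and L. Venturino, "Diversity-integration trade-offs in MIMO detection," arXiv:0805.0740.

[15] G. J. Székely and N. K. Bakirov, "Extremal probabilities for Gaussian quadratic forms," *Probab. Theory Related Fields*, vol. 126, 2003.

[16] E. Abbe, S.-L. Huang and E. Telatar, "Proof of the outage probability conjecture for MISO channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[17] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*. Univ. of California Press, 1958.

[18] T. Kailath, A. H. Sayed and B. Hassibi, *Linear Estimation*. Prentice Hall, 2000.

[19] M. Yamazato, "Unimodality of infinitely divisible distribution functions of class L," *Ann. Probab.*, vol. 6, 1978.
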